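# Adjoint ideal sheaves and sharp $L^2$ extension from log canonical centres for arbitrary plurisubharmonic weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chan proved residue exact sequences for analytic adjoint ideal sheaves, together with a local $L^2$ extension theorem from log canonical centres, for weights with simple normal crossing analytic singularities. We prove versions of both for arbitrary plurisubharmonic weights. For centres of codimension $\sigma$, the extension constant is $C\beta^{1-\sigma}$, where $\beta$ is an arbitrarily small loss in the exponent of the weight and $C$ is independent of the weight. The estimate also holds on projective manifolds under a curvature condition. The order $\beta^{1-\sigma}$ is sharp. In particular, Chan's conjectured estimate with a universal constant is false for every $\sigma\ge2$.

## 1. Introduction

### 1.1. Previous results

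Let $S$ be a reduced simple normal crossing (snc) divisor on a complex manifold $X$, and let $\varphi$ be quasi-plurisubharmonic (quasi-psh). We use charts $V=\Delta^n$ in which $S=\{z_1\cdots z_m=0\}$. For $I\subset\{1,\dots,m\}$, with complement $I^c$, put
$$S_I=\{z_j=0 \text{ for } j\in I\},\qquad z^I=\prod_{j\in I}z_j.$$
The $S_I$ with $|I|=\sigma$ are the *$\sigma$-lc centres*, and $\mathrm{lc}^\sigma$ denotes their union. Multiplier ideals are written $\mathcal I(\varphi)$. Our conventions are $\mathcal I(-\infty)=0$ and $0\cdot\infty=0$.

As in [C1], fix a function $\psi$ which in these charts has the form
$$\psi=\sum_{j=1}^n\nu_j\log|z_j|^2+\alpha,$$
with $\nu_j>0$ for $j\le m$, $\nu_j\ge0$ for $j>m$, and $\alpha\le-1$ smooth. Set
$$w_\varepsilon(x)=\frac{\varepsilon}{x^{\sigma}(\log ex)^{1+\varepsilon}},\qquad
\mathfrak F_\sigma(f;\varepsilon)=\int_V|f|^2e^{-\varphi}\,w_\varepsilon(|\psi|)\,\frac{d\lambda}{|z_1\cdots z_m|^2}.$$
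Chan's adjoint ideal $\mathcal J_\sigma(\varphi)$ consists of the germs for which this integral converges, on some neighbourhood, for all $\varepsilon>0$. In his notation $\varphi_L+\psi=\varphi+\phi_{S_0}+\phi_S$. Dividing by the equation of $S_0$ reduces to $S_0=0$, which we assume.

The main theorem of [C1], Theorem 1.2.3, assumes that $\varphi=\sum_{k>m}b_k\log|z_k|^2+(\text{smooth})$ and that $S$ is the whole lc locus. It states:

1. $\mathcal J_\sigma=\mathcal I(\varphi)\cdot\mathcal I_{\mathrm{lc}^{\sigma+1}}$.
2. The residues $g_I=(f/z^{I^c})|_{S_I}$ identify $\mathcal J_\sigma/\mathcal J_{\sigma-1}$ locally with $\bigoplus_{|I|=\sigma}\mathcal I(\varphi|_{S_I})$.
3. Every family $(g_I)$ is the residue of some $f$ with $\sup_\varepsilon\mathfrak F_\sigma(f;\varepsilon)\le C(\varphi)\sum_I\int_{S_I}|g_I|^2e^{-\varphi}$.

The proof extends $g_I$ constantly in the normal directions. It therefore needs $\varphi|_{S_I}\le\varphi+K$, and its constant is of order $e^K$. The later version in [C3] also assumes such an inequality. In [C1, §1.3], Chan asks for the case of general singularities and for global estimates. A global estimate with a constant independent of the metric is conjectured in [C2, Conj. 1.1.3] and [C3, Conj. 2.2.3].

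The strongest related results I know are the following.

- For $\sigma=1$, universal estimates are Ohsawa–Takegoshi theorems [GZ1, D, ZZ, CC].
- Berndtsson, Cao and Păun [BCP] obtain estimates of a different form for extension from snc divisors, under restrictions on the singularities of the metric.
- For $\sigma\ge2$, Chan's 2026 extension theorem [C4] assumes analytic singularities and gives no estimate.
- Guenancia [G] proves an adjunction sequence and coherence for his adjoint ideal when $S$ is smooth and $e^\varphi$ is Hölder continuous. Guan and Li [GL] show that coherence fails for general $\varphi$. Li [L] constructs a coherent variant for restriction to a divisor, which corresponds to index one.

### 1.2. The extension theorem

Let $S_j=\{s_j=0\}$, $1\le j\le\sigma$, be smooth divisors with normal crossings. Put
$$Z=\bigcap_j S_j,\qquad t_j=-\log|s_j|^2,\qquad \tau=\sum_j t_j.$$
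Fix $0<\beta\le1$. We treat two settings.

**(L)** Here $X=\Delta^\sigma\times W$, where $W$ is a pseudoconvex domain in a complex vector space, and $s_j=z_j$. Sections are functions, and $|F|_h^2=|F|^2e^{-\varphi_0}$ for a psh function $\varphi_0$ on $W$. Volumes are Euclidean. The function $u\le0$ is any psh function on $X$. Put $c_0=1$.

**(P)** Here $X$ is projective. The bundles $\mathcal O(S_j)$ and a line bundle $L_0$ have smooth metrics with curvature forms $\theta_j$ and $\theta_0$. Sections take values in $K_X\otimes\mathcal O(\sum S_j)\otimes L_0$. We fix a smooth metric $h$ on this bundle and smooth volume forms on all strata. The function $u\le0$ is quasi-psh and satisfies, for some $0<c_0\le1$,
$$\theta_0+p\,i\partial\bar\partial u+\sum_j\gamma_j\theta_j\ge0\qquad(1\le p\le1+\beta,\ |\gamma_j|\le c_0).\tag{1}$$
We scale the $s_j$ so that $t_j\ge2/c_0$.

If $\theta_0+i\partial\bar\partial u$ dominates a fixed Kähler form, then (1) holds for all small $c_0$ and $\beta$, uniformly in $u$.

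**Theorem A.** *In either setting, let $g$ be a holomorphic section on $Z$ with*
$$N:=\int_Z|g|_h^2e^{-(1+\beta)u}\,dV_Z<\infty .$$
*Then $g$ has a holomorphic extension $F$ to $X$ such that, for all $T>0$ simultaneously,*
$$\int_{\{\tau<T\}}\frac{|F|_h^2e^{-(1+\beta/2)u}}{|s_1\cdots s_\sigma|^2}\,dV\le C\,T\,(T+\beta^{-1})^{\sigma-1}N.\tag{2}$$
*Consequently, if $\psi\le-1-\nu\tau$ with $0<\nu\le1$, then*
$$\sup_{\varepsilon>0}\int_X\frac{|F|_h^2e^{-(1+\beta/2)u}}{|s_1\cdots s_\sigma|^2}\,w_\varepsilon(|\psi|)\,dV\le C\,\nu^{-\sigma}\beta^{1-\sigma}N.\tag{3}$$
*In (L), $C$ depends only on $\sigma$. In (P), it depends only on $c_0$ and the fixed smooth data.*

Return to the chart $V$. Let $\varphi=\varphi_0(z_{m+1},\dots,z_n)+u$, with both terms psh and $u\le0$. Extend each $g_I$ to $F_I$ by Theorem A and put $f=\sum_I z^{I^c}F_I$. Then $f$ has residues $g_I$, and
$$\sup_{\varepsilon>0}\mathfrak F_\sigma(f;\varepsilon)\le C(n,\nu_1,\dots,\nu_m)\,\beta^{1-\sigma}\sum_{|I|=\sigma}\int_{S_I}|g_I|^2e^{-\varphi-\beta u}\,d\lambda.\tag{4}$$

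Chan's estimate is the case $u=0$, since the smooth part of his weight only changes the constant. If $u\ge-K$ on the centres, the choice $\beta=1/(1+K)$ gives the estimate with no loss in the weight and with constant $C(1+K)^{\sigma-1}$, however singular $u$ is elsewhere. For an arbitrary psh weight $\varphi=u$, strong openness [GZ2] makes the right side of (4) finite for all germs $g_I\in\mathcal I(\varphi|_{S_I})$, once $V$ and $\beta$ are small.

### 1.3. The residue exact sequences

For general weights the sheaves $\mathcal J_\sigma$ have to be modified. They need not be coherent [C1, §1.3]. Also, for $\varphi=-\log(-\log|z|^2)$ on a disc one has $\mathcal J_2\ne\mathcal J_1$, although there is no centre of codimension two. Intersecting with a single ideal removes both defects.

Let $\mathcal A=\mathcal A(\varphi)$ be the sheaf of germs $f$ such that, for some $p>1$ and some neighbourhood $U$,
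$$\sup_{a\in(0,1]^m}\ a_1\cdots a_m\int_U|f|^2e^{-p\varphi}\prod_{j\le m}|z_j|^{2a_j-2}\,d\lambda<\infty .$$
This condition is independent of the coordinates, and is unchanged if a bounded function is added to $\varphi$. Put $\mathcal A_\sigma=\mathcal A\cap\mathcal J_\sigma$.

**Theorem B.** *Let $\varphi$ be any quasi-psh function.*

1. *The sheaves $\mathcal A_\sigma$ are coherent, $\mathcal A_\sigma=\mathcal A\cap\mathcal I_{\mathrm{lc}^{\sigma+1}}$, and*
$$\mathcal I(\varphi)\,\mathcal O(-S)=\mathcal A_0\subset\mathcal A_1\subset\dots\subset\mathcal A_n=\mathcal A.$$
2. *For $\sigma\ge1$, restriction gives an exact sequence*
$$0\to\mathcal A_{\sigma-1}\to\mathcal A_\sigma\to\bigoplus_Y\mathcal I(\varphi|_Y)\otimes\mathcal O_Y(-D_Y)\to0 .$$
*Here $Y$ runs over the $\sigma$-lc centres, and $D_Y$ is cut out on $Y$ by the components of $S$ not containing $Y$.*
3. *If $\sigma\ge1$, $f\in\mathcal A_\sigma(V)$ has residues $g_I$, and $\rho\in C_c(V)$, then*
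$$\lim_{\varepsilon\to0}\int_V\frac{\rho|f|^2e^{-\varphi}w_\varepsilon(|\psi|)}{|z_1\cdots z_m|^2}\,d\lambda=\sum_{|I|=\sigma}\frac{\pi^\sigma}{(\sigma-1)!\prod_{j\in I}\nu_j}\int_{S_I}\rho|g_I|^2e^{-\varphi}\,d\lambda .$$
4. *Under Chan's hypotheses, $\mathcal A_\sigma=\mathcal J_\sigma$. If $e^\varphi$ is locally Hölder continuous, then $\mathcal A_\sigma=\bigcup_{p>1}\mathcal J_\sigma(p\varphi)$, and $\mathcal A$ is Guenancia's adjoint ideal. For such weights his ideal is therefore coherent along every snc divisor.*

### 1.4. Sharpness

Chan's conjecture concerns a compact Kähler manifold on which $\varphi_L+b\psi$ is psh for $1\le b\le1+\delta$. It predicts a constant $\ell$, depending only on $\psi$ and $\delta$, such that sections of $K_X\otimes L\otimes\mathcal J_\sigma/\mathcal J_{\sigma-1}$ have extensions satisfying
$$\int_X\frac{|F|^2e^{-\varphi_L-\psi}}{|\psi|^\sigma(\log|\ell\psi|)^2}\le\|F\|^2_{\rm res}.\tag{5}$$
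The right side is the residue norm, that is, the limit in Theorem B(3) taken over $X$ with $\rho=1$.

**Theorem C.** *Let $\sigma\ge2$.*

1. *Take $V=\Delta^\sigma$ and $\psi=\log|z_1\cdots z_\sigma|^2-1$, and fix $\varepsilon>0$. For every small $\beta>0$ there is a smooth psh function $\varphi\le0$ with $\varphi(0)\ge-\sigma/\beta$ such that every holomorphic $F$ with $F(0)=1$ satisfies*
$$\mathfrak F_\sigma(F;\varepsilon)\ge c(\sigma,\varepsilon)\,\beta^{1-\sigma}e^{-(1+\beta)\varphi(0)} .$$
*Thus the orders $\beta^{1-\sigma}$ and $(1+K)^{\sigma-1}$ in §1.2 are optimal.*
2. *Take $X=\mathbb P^\sigma$, $L=\mathcal O(4\sigma)$ and $\psi=\log(|x_1\cdots x_\sigma|^2/|x|^{2\sigma})-1$. For every $\ell\ge e$ and $K>0$ there is a smooth weight $\varphi_L$, with $\varphi_L+b\psi$ strictly psh for $0\le b\le2$, with the following property. For every section $F$ of $K_X\otimes L$ that is nonzero at $o=[1:0:\dots:0]$, the left side of (5) exceeds $K\|F\|_{\rm res}^2$. Hence the conjecture is false, even up to a constant factor.*

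## 2. Two standard tools

Sections 2 and 3 treat (L) and (P) together. The letter $C$ denotes constants with the dependence stated in Theorem A.

For $J\subset\{1,\dots,\sigma\}$, let $S_J=\bigcap_{j\in J}S_j$, with $S_\emptyset=X$, and let $S_J^*=S_J\setminus\bigcup_{j\notin J}S_j$. Put
$$d\mu_J=\prod_{j\notin J}(\pi|s_j|^2)^{-1}\,dV_{S_J},\qquad \mu=\mu_\emptyset.$$
For $a\in[0,1]^\sigma$, put $J=J(a)=\{j:a_j=0\}$ and
$$dM_a=\prod_{j\notin J}a_je^{-a_jt_j}\,d\mu_J,\qquad N_{p,a}(F)=\int_{S_J}|F|_h^2e^{-pu}\,dM_a .$$
Since $u\le0$, the quantity $N_{p,a}$ increases with $p$. On a component of a stratum where $u\equiv-\infty$, sections of finite norm vanish, and all our constructions take the zero section there.

In (L), $M_a=m_{a_1}\otimes\dots\otimes m_{a_\sigma}\otimes\lambda_W$. Here $m_b=\frac b\pi|z|^{2b-2}d\lambda$ for $b>0$ and $m_0=\delta_0$. These are probability measures on $\Delta$, weakly continuous in $b$.

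**(E) Extension in codimension one.** *Let $1\le p\le1+\beta$, $a\in[0,c_0]^\sigma$ and $a_j>0$. Let $a'$ be $a$ with $a_j$ replaced by $0$. Every holomorphic section $g$ on $S_{J(a')}$ with $N_{p,a'}(g)<\infty$ has an extension $G$ to $S_{J(a)}$ with $N_{p,a}(G)\le CN_{p,a'}(g)$.*

This is a case of the Ohsawa–Takegoshi theorem of Guan–Zhou and Zhou–Zhu. Apply [ZZ, Thm. 1.1] on $S_{J(a)}$ with polar function $-t_j$, with $\alpha_0=\alpha_1=0$, and with $R(x)=e^{-a_jx}$. Its constant is then $1/a_j$. Multiply the metric by $e^{-pu}\prod_{i\notin J(a')}|s_i|^{2a_i-2}$. In (L), all weights are psh. In (P), the function $\tilde\chi$ of that theorem satisfies $\tilde\chi(-2/c_0)\ge1/c_0$, so both curvature hypotheses follow from (1).

**(D) The twisted $\bar\partial$-estimate.** *Let $1\le p\le1+\beta$. Let $\eta$ and $A$ be smooth, bounded, positive functions of $(t_j)_{j\notin J}$, and denote partial derivatives of $\eta$ by subscripts. Suppose that the matrix*
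$$B_{jk}=-\eta_{jk}-\eta_j\eta_k/A$$
*is positive semidefinite. In (P), suppose also that $|\eta_j|\le c_0\eta$. Let $\alpha=\sum_{j\notin J}\alpha_j\bar\partial t_j$ be smooth and $\bar\partial$-closed on $S_J^*$, and let $H\ge0$ satisfy*
$$\Big|\sum\alpha_j\xi_j\Big|_h^2\le H\sum B_{jk}\xi_j\bar\xi_k\quad\text{for all complex vectors }\xi.$$
*If the right side below is finite, then $\bar\partial v=\alpha$ has a solution on $S_J^*$ with*
$$\int\frac{|v|_h^2}{\eta+A}\,e^{-pu}d\mu_J\le C\int He^{-pu}d\mu_J .$$

This is the usual twisted estimate; see [D] or [ZZ, Lemma 2.1]. By adjunction, our sections are bundle-valued top forms on $S_J^*$. Let $\Theta$ be the curvature of that bundle, including the weight $pu$. In (P) we have $i\partial\bar\partial t_j=\theta_j$, and in (L) this form vanishes. By (1), or by plurisubharmonicity,
$$\eta\Theta-i\partial\bar\partial\eta-A^{-1}i\partial\eta\wedge\bar\partial\eta\ \ge\ \sum B_{jk}\,i\partial t_j\wedge\bar\partial t_k ,$$
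which is the required curvature inequality. Singular weights are handled in the standard way: delete a hypersurface to obtain a Stein manifold, regularize on an exhaustion, and take a weak limit.

## 3. Proof of Theorem A

Iterating (E) gives a different extension for each $a$, whereas we need one extension that works for all $a$. We first construct an extension controlled at the vertices of a small cube $[0,\kappa]^\sigma$. Control at the vertices implies control on the whole cube. A final correction gives the optimal power of $\beta$.

The first lemma converts a small loss in the exponent into exponential decay. Raising the exponent of the weight in order to apply Hölder's inequality is a device also used in [G] and [ZZ, §3].

**Lemma 1.** *Let $a\in[0,1]^\sigma$ and $J=J(a)$. Let $K$ be a nonempty set of indices disjoint from $J$, and put $t_K=\min_{j\in K}t_j$. If $D$ is holomorphic on $S_J$ and vanishes on $S_{J\cup K}$, then for $0<\delta<p\le2$,*
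$$\int|D|_h^2e^{-(p-\delta)u}e^{\delta t_K/4}\,dM_a\le CN_{p,a}(D).$$

*Proof.* We first show that
$$\int|D|_h^2e^{t_K/2}\,dM_a\le C\int|D|_h^2\,dM_a.\tag{6}$$
In (L), expand $D$ in powers of $(z_j)_{j\notin J}$. The terms are orthogonal for both integrals. Each term contains a factor $z_j^k$ with $j\in K$ and $k\ge1$. For this $j$ we have $t_K\le t_j$ and
$$\int|z_j|^{2k}e^{t_j/2}dm_{a_j}=\frac{a_j}{k+a_j-\frac12}\le\frac{2a_j}{k+a_j}=2\int|z_j|^{2k}dm_{a_j}.$$
This proves (6) with $C=2$.

In (P), cover $S_J$ by finitely many coordinate polydiscs on whose closures each remaining $S_j$ is a coordinate hyperplane or is absent. On each polydisc, $M_a$ is comparable, uniformly in $a$, to a scalar multiple of a product measure as in (L). If some $S_j$ with $j\in K$ is absent, then $t_K$ is bounded there. Otherwise the preceding computation applies.

Now put $\theta=\delta/p$. Hölder's inequality, (6) and $u\le0$ give
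$$\int|D|_h^2(e^{-pu})^{1-\theta}(e^{t_K/2})^\theta dM_a\le N_{p,a}(D)^{1-\theta}\big(CN_{p,a}(D)\big)^\theta .$$
Since $\theta/2\ge\delta/4$ and $t_K\ge0$, the lemma follows. ∎

**Lemma 2.** *Let $0<\kappa\le\min(\delta/4,c_0)$ and $1+\sigma\delta\le p\le1+\beta$. Every holomorphic section $F$ on $X$ satisfies*
$$\sup_{a\in[0,\kappa]^\sigma}N_{p-\sigma\delta,a}(F)\le C\max_{a\in\{0,\kappa\}^\sigma}N_{p,a}(F).$$

*Proof.* Let $a\in[0,\kappa]^\sigma$, and let $a'$ and $a''$ be $a$ with $a_j$ replaced by $0$ and $\kappa$ respectively. It suffices to prove
$$N_{q-\delta,a}(F)\le C\big(N_{q,a'}(F)+N_{q,a''}(F)\big)\qquad(1+\delta\le q\le1+\beta),\tag{7}$$
and then to apply this once for each $j$.

We may assume that $a_j>0$ and that the right side is finite. By (E), there is a section $G$ on $S_{J(a)}$ which agrees with $F$ on $S_{J(a')}$ and satisfies $N_{q,a}(G)\le CN_{q,a'}(F)$. From the definitions,
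$$\frac{a_j}\kappa\,dM_{a''}\le dM_a\le\frac{a_j}\kappa\,e^{\delta t_j/4}\,dM_{a''}.$$
Use the second inequality, then Lemma 1 with $K=\{j\}$, then the first inequality:
$$N_{q-\delta,a}(F-G)\le C\frac{a_j}\kappa N_{q,a''}(F-G)\le CN_{q,a''}(F)+CN_{q,a}(G).$$
Writing $F=(F-G)+G$ gives (7). ∎

Let $a(J)\in\{0,\kappa\}^\sigma$ be the vertex whose zero entries are indexed by $J$.

**Lemma 3.** *Suppose that $\kappa\le c_0$, $(\sigma+1)\kappa\le\delta/4$ and $1+\delta\le p\le1+\beta$. For $i\notin J$, let $F_i$ be holomorphic sections on $S_{J\cup\{i\}}$ which agree on pairwise intersections and satisfy $N_{p,a(J\cup\{i\})}(F_i)\le N$. Then they have a common extension $F$ to $S_J$ with $N_{p-\delta,a(J)}(F)\le CN$.*

*Proof.* All indices in this proof lie outside $J$. By (E), extend $F_i$ to $G_i$ on $S_J$ with $N_{p,a(J)}(G_i)\le CN$.

Choose a smooth function $\chi_0:\mathbb R\to[0,1]$ equal to $0$ on $(-\infty,-1]$ and to $1$ on $[0,\infty)$. The functions $\prod_j\chi_0(x_i-x_j)$ have sum at least $1$. Dividing by this sum gives a partition of unity $\rho_i(x)$ with bounded gradients, with $\rho_i$ supported in $\{x_i\ge\max_jx_j-1\}$. On $S_J^*$ define
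$$\tilde F=\sum_i\rho_i(\kappa t)\,G_i,\qquad t_*=\max_jt_j,\qquad E_{il}=\{\min(t_i,t_l)\ge t_*-1/\kappa\}.$$
At a point where $t_l=t_*$ we have
$$\bar\partial\tilde F=\kappa\sum_{i,j}(G_i-G_l)\,(\partial_j\rho_i)(\kappa t)\,\bar\partial t_j ,$$
and the term with index $i$ vanishes unless the point lies in $E_{il}$.

Apply (D) with exponent $p-\delta$ and
$$\eta=\sigma+1-\sum_je^{-\kappa t_j},\qquad A=2\sigma.$$
Then $1\le\eta\le\sigma+1$ and $|\eta_j|\le\kappa\le c_0\eta$. By Cauchy–Schwarz, $B\ge\frac12\kappa^2e^{-\kappa t_*}\mathrm{Id}$. We may therefore take
$$H=Ce^{\kappa t_*}\sum_{i\ne l}\mathbf 1_{E_{il}}|G_i-G_l|_h^2 ,$$
the sum being over all pairs. We also have
$$dM_{a(J)}\le\kappa^{\sigma-|J|}d\mu_J\le e^{\sigma\kappa t_*}dM_{a(J)}.$$
So there is a solution of $\bar\partial v=\bar\partial\tilde F$ with
$$N_{p-\delta,a(J)}(v)\le C\sum_{i\ne l}\int_{E_{il}}|G_i-G_l|_h^2e^{-(p-\delta)u}e^{(\sigma+1)\kappa t_*}dM_{a(J)},$$
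provided the right side is finite. On $E_{il}$ we have $(\sigma+1)\kappa t_*\le\frac\delta4\min(t_i,t_l)+\sigma+1$. Moreover, $G_i-G_l$ vanishes on $S_{J\cup\{i,l\}}$. Lemma 1 therefore bounds the right side by $CN$.

The section $F=\tilde F-v$ is holomorphic on $S_J^*$ and locally square integrable on $S_J$. It thus extends holomorphically to $S_J$, and it satisfies the stated bound. Near a general point of $S_{J\cup\{i\}}$ we have $\tilde F=G_i$. There $v$ is holomorphic and $|v|^2/|s_i|^2$ is integrable, so $v$ vanishes on $S_{J\cup\{i\}}$. Hence $F$ restricts to $F_i$. ∎

The next lemma is a cut-off estimate of the kind used by Guan and Zhou [GZ1]. A minimax argument makes one solution work at all scales. Fix a smooth nondecreasing function $\chi$ equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$.

**Lemma 4.** *Let $R>0$ and $1\le p\le1+\beta$. Let $F$ be holomorphic on $X$, with $I_R=\int_{\{R<\tau<2R\}}|F|_h^2e^{-pu}d\mu<\infty$. Then there is a holomorphic section $F'=\chi(\tau/R)F-v$, equal to $F$ on $\bigcup S_j$, such that*
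$$\int_{\{\tau<T\}}|v|_h^2e^{-pu}d\mu\le CI_R\min(1,T/R)\qquad\text{for all }T>0 .$$

*Proof.* For $k\ge0$ put $T_k=2^{-k}R$ and $b_k(s)=T_k^{-1}(1-\chi(s/T_k))$. Let $b$ be a finite convex combination of the $b_k$. For $s>0$ define
$$w(s)=b(s)+R^{-1}e^{-s/R},\qquad\eta(s)=\int_0^s\!\int_x^\infty w(y)\,dy\,dx,\qquad A=2(\eta')^2/w .$$
The function $w$ is decreasing and $\int_0^\infty w\le3$. Hence $\eta'\le3$ and $sw(s)\le3$, which gives $\eta\le9/w$ and $A\le18/w$.

Since $b$ vanishes beyond $2R$, we also have $\eta\le\int_0^\infty sw(s)\,ds\le5R$. Further, $A\le18e^2R$ on $(0,2R]$, and $A=2Re^{-s/R}$ beyond $2R$. Altogether,
$$b+R^{-1}\le C/(\eta+A).$$

Apply (D) with $\eta(\tau)$ and $A(\tau)$. In (P), concavity gives $\eta'/\eta\le1/\tau\le c_0$, as required. Every entry of $B$ equals $w(\tau)/2$. For $\alpha=R^{-1}\chi'(\tau/R)F\,\bar\partial\tau$ we can thus take $H=CR^{-1}\mathbf 1_{\{R<\tau<2R\}}|F|_h^2$. We obtain a solution of $\bar\partial v=\alpha$ with
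$$\int|v|_h^2\big(b(\tau)+R^{-1}\big)e^{-pu}d\mu\le C_1I_R/R,\tag{8}$$
where $C_1$ does not depend on $b$.

Let $\mathcal K$ be the set of solutions with $\int|v|_h^2e^{-pu}d\mu\le C_1I_R$. It is convex and weakly compact. The functionals $q_k(v)=\int|v|_h^2b_k(\tau)e^{-pu}d\mu$ are convex and weakly lower semicontinuous. By (8), every finite convex combination of them has minimum at most $C_1I_R/R$ on $\mathcal K$.

By the minimax theorem [Si], any finitely many of the inequalities $q_k\le C_1I_R/R$ have a common solution in $\mathcal K$. By compactness, all of them do. Since $b_k=1/T_k$ on $[0,T_k]$, this solution satisfies the stated estimate.

As in Lemma 3, $F'$ extends holomorphically to $X$. Near $\bigcup S_j$ the section $v=F-F'$ is holomorphic and square integrable against $\mu$, so it vanishes on $\bigcup S_j$. ∎

*Proof of Theorem A.* Put
$$\delta=\frac\beta{4\sigma},\qquad\kappa=\frac{c_0\delta}{4(\sigma+1)},\qquad R=\frac1\kappa,\qquad p=1+\frac\beta2 .$$
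Starting with $g$ on $Z$, apply Lemma 3 by descending induction on $|J|$. This gives sections $F_J$ on all the strata, compatible under restriction, with
$$N_{1+\beta-(\sigma-|J|)\delta,\ a(J)}(F_J)\le CN .$$
Thus $F=F_\emptyset$ satisfies $N_{1+3\beta/4,a}(F)\le CN$ at every vertex $a$. By Lemma 2,
$$N_{p,a}(F)\le CN\qquad\text{for all }a\in[0,\kappa]^\sigma .\tag{9}$$
For $T\ge R$, take $a=(1/T,\dots,1/T)$ in (9). We get
$$\int_{\{\tau<T\}}|F|_h^2e^{-pu}d\mu\le CT^\sigma N.$$
In particular $I_R\le CR^\sigma N$.

Let $F'=\chi(\tau/R)F-v$ be given by Lemma 4. On $\{\tau<T\}$, the first term contributes nothing if $T\le R$ and at most $CT^\sigma N$ otherwise. The second contributes at most $CTR^{\sigma-1}N$. Since $R\le C/\beta$, the extension $F'$ satisfies (2).

The right side of (2) is at most $C\beta^{1-\sigma}N\,T(1+T)^{\sigma-1}$. Since $w_\varepsilon$ is decreasing, the integral in (3) is at most
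$$C\beta^{1-\sigma}N\int_0^\infty w_\varepsilon(1+\nu T)(1+T)^{\sigma-1}dT\le C\beta^{1-\sigma}N\nu^{-\sigma}\int_1^\infty x^{\sigma-1}w_\varepsilon(x)\,dx .$$
The last integral equals $1$, which proves (3). ∎

The extension just constructed also satisfies
$$\sup_{a\in(0,1]^\sigma}N_{p,a}(F')<\infty .\tag{10}$$
For the term $\chi F$, use (9) and the inequality $a_je^{-a_jt_j}\le e^{-\kappa t_j}$ for $\kappa\le a_j\le1$. For $v$, use $M_a\le\mu$.

## 4. Proof of Theorem B

The statements are local. After shrinking and rescaling the chart, and discarding a smooth function, we may assume that $\varphi=u\le0$ is psh on $\Delta^n$. In part (3), the smooth factor is absorbed into $\rho$. We use the notation of (L) for the $m$ coordinates defining $S$, with $\varphi_0=0$. Put $\mathcal B_\sigma=\mathcal A\cap\mathcal I_{\mathrm{lc}^{\sigma+1}}$.

**Step 1: $\mathcal B_0=z_1\cdots z_m\,\mathcal I(u)$.** Strong openness [GZ2] says that $\mathcal I(u)=\bigcup_{p>1}\mathcal I(pu)$. This gives the inclusion $\supset$, and also settles the case $m=0$.

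Conversely, let $f\in\mathcal B_0$, with exponent $1<p\le2$. Put $\delta=p-1$, $\kappa=\delta/(4m)$ and $a=(\kappa,\dots,\kappa)$. Then
$$\kappa^md\mu=e^{\kappa\tau}dM_a\le\sum_je^{\delta t_j/4}dM_a .$$
Lemma 1, applied with each $K=\{j\}$, gives $\int|f|^2e^{-u}d\mu<\infty$. This is the inclusion $\subset$.

**Step 2: the residues lie in the multiplier ideals.** The function $|f|^2e^{-pu}$ is lower semicontinuous, and $M_a$ is weakly continuous in $a$. So $N_{p,a}(f)$ is lower semicontinuous in $a$, and a bound on $(0,1]^m$ extends to $[0,1]^m$. Hence, for $f\in\mathcal A$, the restriction $f|_{S_I}$ lies in the sheaf $\mathcal A(u|_{S_I})$ associated with the divisor $\{z^{I^c}=0\}$.

If $f\in\mathcal B_\sigma$ and $|I|=\sigma$, this restriction vanishes on that divisor. Step 1 on $S_I$ then gives $g_I\in\mathcal I(u|_{S_I})$. By definition, the kernel of the residue map is $\mathcal B_{\sigma-1}$.

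**Step 3: surjectivity and coherence.** Let $g_I\in\mathcal I(u|_{S_I})$ be a germ, with $|I|=\sigma\ge1$. By strong openness, after shrinking the chart, $|g_I|^2e^{-(1+\beta)u}$ is integrable on $S_I$ for some $\beta>0$. Let $F_I$ be the extension given by Theorem A for the coordinates indexed by $I$.

By (10), $z^{I^c}F_I\in\mathcal A$. This function vanishes on every $S_K$ with $K\not\subset I$. It therefore lies in $\mathcal B_\sigma$, has residue $g_I$ on $S_I$, and has residue zero on the other $\sigma$-lc centres.

This proves the exact sequence for $\mathcal B_\sigma$. Multiplier ideals are coherent by Nadel's theorem, and an extension of coherent sheaves is coherent. By induction, every $\mathcal B_\sigma$ is coherent.

**Step 4: $\mathcal B_\sigma=\mathcal A_\sigma$.** By Steps 1–3, every germ $f\in\mathcal B_\sigma$ can be written
$$f=\sum_{|I|\le\sigma}z^{I^c}F_I,\tag{11}$$
where $F_\emptyset\in\mathcal I(u)$ and the other $F_I$ are given by Theorem A. Apply (3) to these terms and strong openness to $F_\emptyset$. After shrinking the chart, there is $p>1$ such that
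$$\sup_{0<\varepsilon\le1}\int|f|^2e^{-pu}w_\varepsilon(|\psi|)\,d\mu<\infty .\tag{12}$$
In particular $f\in\mathcal J_\sigma$.

Conversely, suppose $f$ does not vanish identically on some $S_K$ with $|K|=\sigma+1$. Near a general point of $S_K$, the integral defining $\mathfrak F_\sigma(f;\varepsilon)$ is bounded below by a positive multiple of $\int^\infty x^\sigma w_\varepsilon(x)\,dx=\infty$. So $\mathcal J_\sigma\subset\mathcal I_{\mathrm{lc}^{\sigma+1}}$. Parts (1) and (2) follow.

**Step 5: the residue formula.** By a partition of unity, we may assume that (11) and (12) hold, with bounded $F_I$. By (12), replacing $u$ with $\max(u,-k)$ changes the integral on the left of part (3) by $O(e^{-(p-1)k})$, uniformly in $\varepsilon\le1$. The right side converges as $k\to\infty$ by dominated convergence. We may therefore assume that $u$ is bounded.

Expand $|f|^2$ using (11). The term indexed by $(I,I')$ has singular factor $|z^Iz^{I'}|^{-1}$. It contributes $O(\varepsilon)$ if $|I\cap I'|<\sigma$, because $(1+\sum_{j\in I\cap I'}\nu_jt_j)^{-\sigma}$ is then integrable in these $t_j$.

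It remains to treat $I=I'$ with $|I|=\sigma$. Fix nonzero values $y$ of the remaining coordinates, and consider the tori $\{|z_j|^2=e^{-t_j},\ j\in I\}$ as $\min t_j\to\infty$. The means of $u$ on these tori are at least $u(0,y)$, and $u$ is upper semicontinuous. Hence $u\to u(0,y)$ in $L^1$ of the tori (compare [ZZ, §3]). The means of $\rho|F_I|^2e^{-u}$ therefore tend to $(\rho|g_I|^2e^{-u})(0,y)$.

Put $\ell(t)=1+\sum_{j\in I}\nu_jt_j$. The measure $w_\varepsilon(\ell(t))\,dt$ on $\mathbb R_+^\sigma$ has total mass
$$\frac1{(\sigma-1)!\prod_{j\in I}\nu_j}\int_0^\infty x^{\sigma-1}w_\varepsilon(1+x)\,dx .$$
The last integral is at most $1$ and tends to $1$ as $\varepsilon\to0$. For fixed $T$, the mass of $\{\min t_j\le T\}$ is $O(\varepsilon)$. The ratio $w_\varepsilon(|\psi|)/w_\varepsilon(\ell(t))$ is at most $1$, and it tends to $1$ as $\min t_j\to\infty$, uniformly in $\varepsilon\le1$.

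Finally, $d\lambda(z_j)/|z_j|^2=\pi\,dt_j\,d\arg z_j/2\pi$. Dominated convergence in $y$ proves part (3).

**Step 6: comparison.** Under Chan's hypotheses, Fubini's theorem gives $\mathcal A=\mathcal I(\varphi)$. This ideal contains $\mathcal J_\sigma$ by his theorem, so $\mathcal A_\sigma=\mathcal J_\sigma$.

Now let $e^u$ be Hölder continuous. Let $\mathcal G$ consist of the germs for which, for some $p>1$ and some chart, $N_{p,a}(f)<\infty$ for every $a\in(0,1]^m$. Clearly $\mathcal A\subset\mathcal G$. We prove equality.

Let $f\in\mathcal G$ and write $z=(z_1,y)$. After shrinking, there is $\gamma>0$ with
$$e^{u(z)}\le e^{u(0,y)}+Ce^{-\gamma t_1},\qquad|f(z)-f(0,y)|^2\le Ce^{-t_1}.$$
Fix $1<q<p$, and put $K=\max(p,1/\gamma)$, $a_1=(p-q)/K$ and $b(y)=\min(k,-u(0,y))$. On the set $\{Kb<t_1<Kb+1\}$ we have $e^u\le Ce^{-b}$ and $|f(0,y)|^2\le2|f|^2+Ce^{-pb}$. On this set, therefore,
$$|f(0,y)|^2e^{qb}\le C|f|^2e^{-pu}e^{-a_1t_1}+C ,$$
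with $C$ independent of $k$.

Integrate over this set against $dt_1\,d\arg z_1\,dM_{(0,a_2,\dots,a_m)}$, and let $k\to\infty$. This shows that $f|_{z_1=0}$ lies in the sheaf $\mathcal G$ of that hyperplane. Repeating the argument, we find $q>1$ such that $N_{q,a}(f)<\infty$ for all $a\in[0,1]^m$. Lemma 2 with small $\delta$, together with the comparison used for (10), gives $f\in\mathcal A$.

All powers of $|\psi|$ are locally $M_a$-integrable. Hölder's inequality thus gives $\mathcal J_\sigma(pu)\subset\mathcal G$ for $p>1$, and so $\mathcal J_\sigma(pu)\subset\mathcal A_\sigma$. The reverse inclusion for the union over $p$ is (12).

Guenancia's ideal is defined by the local $\mu$-integrability of $|f|^2e^{-pu}\prod_j(1+t_j)^{-2}$ for some $p>1$. It is contained in $\mathcal G$. It contains $\mathcal A$, because $\int_0^1ae^{-at}da$ is comparable to $(1+t)^{-2}$. Hence it equals $\mathcal A$. ∎

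## 5. Proof of Theorem C

We construct a weight whose poles on the coordinate hyperplanes force zeros of every extension. These zeros determine the Taylor coefficients of degree $\sigma-1$, and they prevent the extension from vanishing on the diagonal, where the weight is nearly non-integrable. The use of a weight concentrated near the diagonal is suggested by Ohsawa's example, discussed in [CC] and [BCP].

### 5.1. The weight

Put $d=\sigma-1$. Let $\Lambda$ be large and put $r=e^{-\Lambda/2}$. Constants in this section are independent of $\Lambda$ unless indicated. We write functions on $\mathbb P^\sigma$ using representatives $x=(x_0,\dots,x_\sigma)$ with $|x|=1$, and we let $\omega=i\partial\bar\partial\log|x|^2$ be the Fubini–Study form. Set
$$Q=\prod_{j=2}^\sigma(x_j-x_1)+x_2\cdots x_\sigma,\qquad P=Q-r^dx_0^d,$$
$$\Pi=\prod_{j=2}^\sigma\big(|x_j-x_1|^2+r^2\big),\qquad\tau=-\log|x_1\cdots x_\sigma|^2 .$$

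Suppose $\tau\ge\sigma^2\Lambda$. Then $|x_i|\le r^\sigma$ for some $i\ge1$. If $i=1$, then $|x_2\cdots x_\sigma|^2\le2^d\Pi$. If $i\ge2$, then $|x_2\cdots x_\sigma|^2\le r^{2d}\le\Pi$. Hence $|P|^2\le C_0\Pi$ on $\{\tau\ge\sigma^2\Lambda\}$.

With $C_1=\log C_0+2\sigma^2$, define
$$v=\begin{cases}\log\Pi-\tau/\Lambda&\text{on }\{\tau<2\sigma^2\Lambda\},\\[2pt]
\max\big(\log\Pi-\tau/\Lambda,\ \log|P|^2-C_1\big)&\text{on }\{\tau>\sigma^2\Lambda\}.\end{cases}$$
The two definitions agree on the overlap. Thus $v$ is $(d+\sigma/\Lambda)\omega$-psh, and $v\le\log\Pi\le d\log3$. Put
$$u=(1+1/\Lambda)(v-d\log3).$$
For large $\Lambda$, the function $u$ is $\sigma\omega$-psh and satisfies
$$u\le0,\qquad e^{-u}\ge1/\Pi,\qquad u(o)=-d\Lambda+O(1),\tag{13}$$
$$e^u\le C\big(|P|^2+|x_i|^{2/\Lambda}\big)^{1+1/\Lambda}\qquad(1\le i\le\sigma).\tag{14}$$
On the polydisc $\Delta^\sigma$ with coordinates $z_j=x_j/x_0$, replacing $x$ by $(1,z)$ changes $|P|$, $\Pi$ and $|x_i|$ only by bounded factors.

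**Lemma 5.** *Let $\Lambda$ be large. Suppose that $F\in\mathcal O(\Delta^\sigma)$, $F(0)=1$, and*
$$\int_{\Delta^\sigma}|F|^2e^{-u}|z_1\cdots z_\sigma|^{-2+2/\Lambda^2}d\lambda<\infty .\tag{15}$$
*Then $\int_{\Delta^\sigma}|F|^2e^{-u}d\lambda\ge c\,\Lambda^{d}e^{-u(o)}$.*

*Proof.* We first show that $F$ vanishes on $\{z_i=0,\ Q=r^d\}$ for each $i$. At a point of this set, Euler's identity shows that $z_i$ and $P$ are part of a coordinate system. Suppose $F$ is nonzero at that point. Put $t=-\log|z_i|^2$ and integrate near the point over $\{|P|^2<e^{-t/\Lambda}\}$. By (14), the integral in (15) is at least a positive multiple of
$$\int^\infty e^{-t/\Lambda}\;e^{(1+1/\Lambda)t/\Lambda}\;e^{-t/\Lambda^2}\,dt=\infty ,$$
which is a contradiction.

Let $G=r^dF$. By (13), it suffices to prove that $I:=\int_{\Delta^\sigma}|G|^2\Pi^{-1}d\lambda\ge c\Lambda^d$. We may assume $I\le\Lambda^d$. Then $|G|\le C\Lambda^{d/2}$ on the polydisc of radius $1/2$. Let $G_d$ be the homogeneous part of $G$ of degree $d$.

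Fix a point $\zeta\in\mathbb C^\sigma$ on a coordinate hyperplane with $Q(\zeta)=1$. For large $\Lambda$, we have $G(r\xi\zeta)=0$ whenever $\xi^d=1$. Averaging over these $\xi$ gives
$$0=r^d+r^dG_d(\zeta)+O(r^{2d}\Lambda^{d/2}).$$
Hence $(G_d+Q)(\zeta)=O(r^d\Lambda^{d/2})$, which tends to $0$ as $\Lambda\to\infty$.

The polynomial $Q$ does not vanish identically on any coordinate hyperplane. So a homogeneous polynomial of degree $d$ that vanishes at all such $\zeta$ vanishes on all the coordinate hyperplanes. It is then divisible by $z_1\cdots z_\sigma$, and is zero because $d<\sigma$. By finite dimensionality, finitely many fixed points $\zeta$ determine such a polynomial. Therefore $G_d\to-Q$ as $\Lambda\to\infty$, uniformly in $F$. Since $Q(1,\dots,1)=1$, we get $|G_d(1,\dots,1)|\ge1/2$ for large $\Lambda$.

Use the coordinates $y_1=z_1$ and $y_j=z_j-z_1$ for $j\ge2$, on the polydisc $\{|y_j|<1/2\text{ for all }j\}\subset\Delta^\sigma$. The monomials in $y$ are orthogonal for the weight $\prod_{j\ge2}(|y_j|^2+r^2)^{-1}$. The coefficient of $y_1^d$ in $G$ is $G_d(1,\dots,1)$. Thus
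$$I\ge c\Big(\int_{|y|<1/2}\frac{d\lambda(y)}{|y|^2+r^2}\Big)^d\ge c'\Lambda^d .\qquad∎$$

### 5.2. Smooth weights

Fix $\varepsilon>0$, $\ell\ge e$ and either of the functions $\psi$ in Theorem C. On $\Delta^\sigma$ put
$$\Omega=|z_1\cdots z_\sigma|^{-2}|\psi|^{-\sigma}(\log|\ell\psi|)^{-1-\varepsilon},\qquad
\mathfrak m(\phi)=\inf_{F(0)=1}\int_{\Delta^\sigma}|F|^2e^{-\phi}\,\Omega\,d\lambda .$$
We have $\Omega\ge c>0$, and also $\Omega\ge c_\Lambda|z_1\cdots z_\sigma|^{-2+2/\Lambda^2}$. Lemma 5 therefore gives $\mathfrak m(u)\ge c\Lambda^de^{-u(o)}$.

Choose smooth $\sigma\omega$-psh functions $u_k$ decreasing to $u$ on $\mathbb P^\sigma$ [BK]. Montel's theorem and Fatou's lemma give $\liminf\mathfrak m(u_k)\ge\mathfrak m(u)$. For large $k$, the smooth function $\tilde u=u_k-1$ thus satisfies
$$\tilde u\le0,\qquad\tilde u(o)\ge-d\Lambda-C,\qquad\mathfrak m(\tilde u)\ge c\,\Lambda^de^{-\tilde u(o)} .\tag{16}$$

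For part (1), take $\Lambda=1/\beta$, $\ell=e$ and
$$\varphi=\tilde u+\sigma\log\frac{1+|z|^2}{1+\sigma}.$$
This function is smooth, psh and nonpositive on $\Delta^\sigma$, and it differs from $\tilde u$ by a uniformly bounded function. For small $\beta$ we have $\varphi(0)\ge-\sigma/\beta$, so $e^{-\beta\varphi(0)}\le e^\sigma$. Part (1) follows from (16).

For part (2), take $\varphi_L=4\sigma\log|x|^2+\tilde u$. For $0\le b\le2$,
$$i\partial\bar\partial(\varphi_L+b\psi)\ge(4\sigma-\sigma-b\sigma)\,\omega\ge\sigma\omega .$$
The first jumping number of $\mathcal I(\varphi_L+b\psi)$ is $b=1$, and the only $\sigma$-lc centre is $o$. The bundle $K_X\otimes L=\mathcal O(3\sigma-1)$ has sections that are nonzero at $o$.

Normalize such a section by $F(0)=1$ in the affine chart. Its squared residue norm is a constant depending only on $\sigma$ times $e^{-\tilde u(o)}$. By (16), the left side of (5) is at least $c(\sigma,\ell)\Lambda^{\sigma-1}e^{-\tilde u(o)}$. Letting $\Lambda\to\infty$ proves part (2). ∎
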